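\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{defi}{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Hil}{\mathcal H}
\newcommand{\Aloc}{\mathfrak A_0}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fK}{\mathfrak K}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\e}{\mathrm e}
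\newcommand{\ima}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Models in BQFT Associated with Arbitrary Conformal Nets]
{Models in Boundary Quantum Field Theory Associated with Arbitrary Conformal Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every conformal net $\A$ gives rise to non-trivial models in boundary quantum field theory in the sense of Longo and Witten. Namely, the scattering operator of any small local perturbation of the translation generator belongs, after a delay, to the Longo--Witten semigroup $\cE(\A)$. The semigroup is in fact as large as it can be: up to translations, it is strongly dense in the group of all unitaries which commute with the translations and fix the vacuum. For lattice nets, and for the loop group nets of all simple groups at all levels, we also determine exactly which matrix-valued symmetric inner functions yield elements of the semigroup. This contains the construction of Bischoff and shows that its H\"older condition is necessary.
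\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A quantum field theory can be described by the von Neumann algebras of its local observables, subject to locality, covariance and positivity of the energy. For a chiral conformal theory these algebras form a conformal net $\A$ on a light ray. Longo and Rehren \cite{LR04} showed that such a net determines a conformal theory on the Minkowski half-plane, in which an incoming wave is reflected at the boundary without change.

Longo and Witten \cite{LW11} allowed the reflection to be a non-trivial unitary $V$. It has to lie in the group $\cU(\A)$ of unitaries which fix the vacuum and commute with the translations $T(t)$, and it has to be causal, meaning that $V\A(0,\infty)V^*\subset\A(0,\infty)$. These unitaries form a semigroup $\cE(\A)$, and each of them defines a local, time-translation covariant net on the half-plane. Positive translations and internal symmetries are obvious elements. One can also translate a subnet while keeping its coset fixed, cf.\ \cite{Ko04}.

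As far as we know, all other examples come from free fields. Longo and Witten treated second quantization unitaries for the $\mathsf U(1)$-current, its local extensions and the Ising model. Bischoff \cite{Bi12} extended this to the net of an even lattice, attaching a H\"older continuous symmetric inner function to each irreducible component of the lattice. This covers the loop group nets of simply laced groups at level $1$ and, through an orbifold, those of $\mathsf{Spin}(n)$ at level $2$. The problem of higher levels is raised at the end of that paper. A further family for the $\mathsf U(1)$-current was obtained from the free fermion by Bischoff and Tanimoto \cite{BT13}.

Our main goal is to remove all assumptions on the net. We attach an element of $\cE(\A)$ to every self-adjoint $X\in\A(0,\ell)$ with $2\ell\|X\|<1$, and we prove that for every conformal net
\[
 \bigcup_{t\ge0}T(-t)\,\cE(\A)\quad\text{is strongly dense in}\quad\cU(\A).
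\]
Thus every reflection that conserves the energy is approximated by causal ones, provided that a delay is allowed. The delay cannot be omitted, and the strong topology cannot be replaced by the norm topology. The result applies to all loop group nets, cosets and orbifolds, and to the Virasoro nets of every central charge. It can be regarded as an analogue for nets of the theorem of Douglas and Rudin \cite{DR69} that unimodular functions are approximated by quotients of inner functions.

Our second goal is to bring the theorem of \cite{Bi12} into its final form. For a lattice net, or for the loop group net of any simple group at any level, we show that the second quantization of a matrix-valued symmetric inner function $\varphi$ extends from the Abelian currents to the whole net if and only if
\[
 \int_0^1\|\varphi(p)-R\|^2\,\frac{\mathrm dp}{p}<\infty
\]
for an automorphism $R$ of the lattice or of the root system, respectively.

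Several of the tools are classical. The control of M{\o}ller morphisms by a Dyson series is familiar from statistical mechanics \cite{Ro73,BM83}; what helps us is that on a light ray locality makes this series geometric. The invariance of the vacuum rests on the argument which excludes Goldstone bosons in low dimensions \cite{KRS66,Co73}. The density proof uses particle detectors in the manner of \cite{AH67,Bu90}. The extension to lattice nets by a cocycle of Weyl operators follows \cite{LW11,Bi12}.

In Section \ref{sec:pre} we fix the notation and prove a lemma on translation invariant derivations. In Section \ref{sec:pert} we construct the new elements of the semigroup, and in Section \ref{sec:size} we prove the density theorem. Section \ref{sec:inner}, which is independent of the preceding two, treats inner functions.

\section{Preliminaries on Conformal Nets}\label{sec:pre}

\subsection{Conformal Nets on the Real Line}
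By a \emph{conformal net} $\A$ we mean a local M\"obius covariant net of von Neumann algebras with positive energy and a unique vacuum vector $\Omega$, acting on a separable Hilbert space $\Hil\neq\CC\Omega$. We restrict it to the real line. Scalar products are linear in the second variable, $\omega=(\Omega,\cdot\,\Omega)$, and $\hat f(p)=\int\e^{\ima px}f(x)\dd x$. The translations are $T(t)=\e^{\ima tP}$, and we write $x(s)=T(s)xT(-s)$. Integrals of operators are taken in the strong sense.

Let $\Aloc$ be the union of the algebras $\A(I)$ over the bounded intervals $I$, and put $D=\Aloc\Omega$. We use the following standard facts, see \cite{GF93,FJ96,LW11}.
\begin{itemize}
\item The algebra of an interval or a half-line is a factor for which $\Omega$ is cyclic and separating. The algebra of a half-line is generated by the algebras of its relatively compact subintervals. The algebra $\Aloc$ is irreducible.
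\item On $\Omega^\perp$ the translation-dilation group acts by a multiple of its irreducible representation with $P>0$. Thus $\Omega^\perp=L^2(\RR_+,\mathrm dp;\fK)$ for some Hilbert space $\fK$, and $P$ is multiplication by $p$.
\item An \emph{internal symmetry}, that is, a unitary which fixes $\Omega$ and normalizes every $\A(I)$, commutes with the M\"obius group. Hence it acts on $\Omega^\perp$ by a constant unitary of $\fK$.
\end{itemize}
For $\psi\in\Hil$ we denote by $p\mapsto\psi(p)\in\fK$ its component in $\Omega^\perp$.

\subsection{The Longo--Witten Semigroup}
\begin{defi}
Let $\cU(\A)$ be the group of unitaries which commute with $T$ and fix $\Omega$, with the strong operator topology. We put
\[
 \cE(\A)=\{V\in\cU(\A): V\A(0,\infty)V^*\subset\A(0,\infty)\}.
\]
An element is called \emph{trivial} if it is the product of a translation and an internal symmetry.
\end{defi}

Two bounded intervals $I_1<I_2$ with disjoint closures determine the double cone $\mathcal O=\{(t,x):t-x\in I_1,\ t+x\in I_2\}$ in the half-plane $x>0$.

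\begin{prop}[{\cite[Proposition 3.3 and Corollary 3.4]{LW11}}]\label{prop:LW}
For $V\in\cE(\A)$ the algebras $\A_V(\mathcal O)=\A(I_1)\vee V\A(I_2)V^*$ form a local, time-translation covariant net on the Minkowski half-plane. One has $\A_{V_1}=\A_{V_2}$ if and only if $V_1^*V_2$ is an internal symmetry.
\end{prop}

We call $\A_V$ the \emph{boundary net} of $V$.

\subsection{Translation Invariant Derivations}
If $x\in\A(I)$ and $a\in\A(J)$ with $I,J$ bounded, then locality gives
\begin{equation}\label{eq:L1}
 \int_\RR\|[x(s),a]\|\dd s\le 2(|I|+|J|)\,\|x\|\,\|a\|,
\end{equation}
and the integrand has compact support. We can therefore define a derivation $\delta_x$ of $\Aloc$ and, since $\Omega$ is separating for $\Aloc$, an operator $Q_x$ on $D$ by
\[
 \delta_x(a)=\int_\RR[x(s),a]\dd s,\qquad Q_x\,a\Omega=\delta_x(a)\Omega .
\]
Both depend linearly on $x$ and do not change when $x$ is translated.

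\begin{lem}\label{lem:gold}
Let $x\in\Aloc$.
\begin{enumerate}
\item There is a constant $C$ such that $\|(x\Omega)(p)\|^2\le Cp$ for almost all $p>0$.
\item $\omega(\delta_x(a))=0$ for all $a\in\Aloc$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $x=x^*$ and $\omega(x)=0$. Extend $\rho(p)=\|(x\Omega)(p)\|^2$ to an odd function on $\RR$. Then
\[
 \omega([x,x(s)])=\int_\RR\e^{\ima sp}\rho(p)\dd p .
\]
The left-hand side is continuous and has compact support. Hence $\rho$ agrees almost everywhere with an odd function with bounded derivative, which proves (1).

Choose a real $h\in C_c^\infty(\RR)$ equal to $1$ near $0$, and put $x_n=\int h(s/n)x(s)\dd s$. Then $x_n\Omega=n\hat h(nP)x\Omega\in\Omega^\perp$, and (1) gives
\[
 \int_\eps^\infty\|(x_n\Omega)(p)\|^2\dd p\le C\int_{n\eps}^\infty p\,|\hat h(p)|^2\dd p\qquad(\eps\ge0).
\]
The case $\eps=0$ shows that the sequence $x_n\Omega$ is bounded, and the case $\eps>0$ then shows that it tends weakly to zero. For large $n$ we have $\delta_x(a)=[x_n,a]$, so
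\[
 \omega(\delta_x(a))=(x_n\Omega,a\Omega)-(a^*\Omega,x_n\Omega)\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Boundary Nets Associated with Local Perturbations}\label{sec:pert}

\subsection{The Dyson Series}
Let $X=X^*\in\A(0,\ell)$. For $r\le t$ consider the unitaries
\[
 u(t,r)=\e^{\ima tP}\,\e^{\ima(t-r)(X-P)}\,\e^{-\ima rP}.
\]
They satisfy $\partial_tu(t,r)=\ima X(t)u(t,r)$ and $\partial_ru(t,r)=-\ima u(t,r)X(r)$, as well as $u(t,s)u(s,r)=u(t,r)$ and $T(s)u(t,r)T(-s)=u(t+s,r+s)$. Iterating the first equation gives $\Ad u(t,r)(a)=\sum_{n\ge0}\eta_n^{t,r}(a)$, where $\eta_0^{t,r}(a)=a$ and
\begin{equation}\label{eq:dyson}
 \eta_n^{t,r}(a)=\ima^n\int_{r<s_1<\dots<s_n<t}[X(s_n),\dots[X(s_2),[X(s_1),a]]\dots]\dd s_1\cdots\mathrm ds_n .
\end{equation}

\begin{lem}\label{lem:dyson}
Let $a\in\A(b,c)$ and $n\ge1$. The integrand in \eqref{eq:dyson} vanishes unless $b-\ell<s_1$ and $s_n<c+(n-1)\ell$. For all $-\infty\le r\le t\le\infty$ we have
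\[
 \eta_n^{t,r}(a)\in\A(b-\ell,\,c+n\ell),\qquad
 \|\eta_n^{t,r}(a)\|\le \e^{1+(c-b)/\ell}\,(2\ell\|X\|)^n\,\|a\| .
\]
\end{lem}
\begin{proof}
We have $X(s)\in\A(s,s+\ell)$, so the innermost commutator vanishes unless $b-\ell<s_1<c$. Since the $s_k$ increase, the $k$-fold commutator then lies in $\A(b-\ell,\max\{c,s_k+\ell\})$. The next commutator therefore vanishes unless
\[
 s_{k+1}<\max\{c,s_k+\ell\}.
\]
This proves the statements on the support and on the localization.

Consider the tuples satisfying these conditions for which exactly $j\ge1$ of the $s_k$ are smaller than $c$. These $j$ variables range over a simplex of volume $(c-b+\ell)^j/j!$. Each of the other $n-j$ variables exceeds its predecessor by less than $\ell$. The total volume is thus at most
\[
 \sum_{j=1}^n\frac{(c-b+\ell)^j}{j!}\,\ell^{n-j}\le \e^{1+(c-b)/\ell}\,\ell^n,
\]
and the integrand has norm at most $(2\|X\|)^n\|a\|$.
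\end{proof}

In particular $\eta_n^{t,r}(a)$ is equal to $\eta_n(a):=\eta_n^{\infty,-\infty}(a)\in\Aloc$ as soon as $t$ and $-r$ are large enough. Note that $\eta_1=\ima\delta_X$.

\begin{lem}\label{lem:vac}
We have $\omega(\eta_n(a))=0$ for all $n\ge1$ and $a\in\Aloc$.
\end{lem}
\begin{proof}
Replace $X$ by $\lambda X$ in the definition of $u(t,r)$. By Duhamel's formula,
\[
 \partial_\lambda u(t,r)=\ima\int_r^t u(t,s)X(s)u(s,r)\dd s
 =\ima\Big(\int_r^t\Ad u(t,s)(X(s))\dd s\Big)u(t,r),
\]
and hence
\[
 \partial_\lambda\Ad u(t,r)(a)=\ima\int_r^t\big[\Ad u(t,s)(X(s)),\,\Ad u(t,r)(a)\big]\dd s .
\]
For finite $r$ and $t$, both sides are norm convergent power series in $\lambda$. The coefficients of $\lambda^{n-1}$ give
\[
 n\,\eta_n^{t,r}(a)=\ima\sum_{j+k=n-1}\int_r^t\big[\eta_j^{t,s}(X(s)),\,\eta_k^{t,r}(a)\big]\dd s .
\]
Let $a\in\A(b,c)$. By Lemma \ref{lem:dyson}, the two entries of the commutator lie in $\A(s-\ell,s+(j+1)\ell)$ and in $\A(b-\ell,c+k\ell)$. So only the $s$ in a bounded interval contribute, and this interval does not depend on $r$ and $t$.

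Put $Y_j=\eta_j^{\infty,0}(X)\in\Aloc$. Again by Lemma \ref{lem:dyson}, we have $\eta_j^{t,s}(X(s))=Y_j(s)$ whenever $t-s\ge j\ell$. Taking $t$ and $-r$ large, we obtain
\[
 n\,\eta_n(a)=\ima\sum_{j+k=n-1}\delta_{Y_j}(\eta_k(a)).
\]
The claim now follows from Lemma \ref{lem:gold}(2).
\end{proof}

\subsection{Elements of the Semigroup}
\begin{thm}\label{thm:SX}
Let $\A$ be a conformal net and $X=X^*\in\A(0,\ell)$ with $2\ell\|X\|<1$. There is a unique $S_X\in\cU(\A)$ such that
\[
 S_X\,a\,S_X^*=\lim_{t\to\infty,\ r\to-\infty}u(t,r)\,a\,u(t,r)^*\qquad(a\in\Aloc),
\]
with convergence in norm. It has the following properties.
\begin{enumerate}
\item $V_X:=T(\ell)S_X$ belongs to $\cE(\A)$, and so defines a boundary net.
\item $S_X$ commutes with every internal symmetry that commutes with $X$.
\item $S_{\lambda X}\psi=\psi+\ima\lambda Q_X\psi+O(\lambda^2)$ as $\lambda\to0$, for every $\psi\in D$.
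\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem:dyson}, the series $\sum_n\eta_n^{t,r}(a)$ is dominated by a geometric series, uniformly in $r$ and $t$, and each of its terms is eventually constant. So $\Ad u(t,r)(a)$ converges in norm to
\[
 \eta(a):=\sum_{n\ge0}\eta_n(a).
\]
The convergence extends to all $a$ in the norm closure $\mathfrak A$ of $\Aloc$, and $\eta$ is a $*$-endomorphism of $\mathfrak A$.

Iterating the equation for $\partial_ru(t,r)$ expands $\Ad u(t,r)^*(a)$ in the same way, with $-\ima$ in place of $\ima$ and with the order $t>s_1>\dots>s_n>r$. The mirror image of Lemma \ref{lem:dyson} shows that $\Ad u(t,r)^*(a)$ also converges in norm, to some $\eta'(a)\in\mathfrak A$. Since
\[
 \|\Ad u(t,r)(\eta'(a))-a\|=\|\eta'(a)-\Ad u(t,r)^*(a)\|\longrightarrow0,
\]
we have $\eta(\eta'(a))=a$. Thus $\eta$ is onto.

By Lemma \ref{lem:vac} we have $\omega\circ\eta=\omega$. Therefore $S_Xa\Omega=\eta(a)\Omega$ defines a unitary which fixes $\Omega$ and implements $\eta$, and it is the only one. The covariance of $u(t,r)$ shows that $\eta$ commutes with the translations, so $S_X\in\cU(\A)$. An internal symmetry commuting with $X$ commutes with all $u(t,r)$, and this gives (2).

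If $a\in\A(b,c)$ with $b\ge0$, then every $\eta_n(a)$ lies in $\A(-\ell,\infty)$. Such $a$ generate $\A(0,\infty)$, so $S_X\A(0,\infty)S_X^*\subset\A(-\ell,\infty)$. This is (1). Finally, (3) follows from $S_{\lambda X}a\Omega=\sum_n\lambda^n\eta_n(a)\Omega$.
\end{proof}

\begin{rmk}
If $X$ lies in a conformal subnet $\cB\subset\A$, then each $\eta_n$ preserves the local operators of $\cB$. Hence $V_X$ restricts on $\overline{\cB(0,\infty)\Omega}$ to the element of $\cE(\cB)$ defined by the same $X$. In other words, these elements extend from any net to all of its extensions. We shall see in Section \ref{sec:inner} that second quantization unitaries in general do not.
\end{rmk}

\section{The Size of the Semigroup}\label{sec:size}

\subsection{Approximation of Generators}
\begin{defi}
A bounded self-adjoint operator $B$ on $\Hil$ is \emph{approximable} if, for every $\eps>0$ and every projection $e$ onto a finite-dimensional subspace of $D$, there is an $X=X^*\in\Aloc$ with $\|(Q_X-B)e\|<\eps$.
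\end{defi}

The approximable operators form a real vector space, which is closed in the strong operator topology.

Let $\cC$ be the linear span of the operators $a(f)=\int f(s)a(s)\dd s$ with $a\in\Aloc$ and $\hat f\in C_c^\infty(0,\infty)$. We have $a(f)\Omega=\hat f(P)a\Omega$, and positivity of the energy gives $a(f)^*\Omega=0$. So $\cC\Omega$ is a dense, translation invariant subspace of $\Omega^\perp$. For $\xi\in\cC\Omega$ the function $\|\xi(p)\|$ is essentially bounded, by Lemma \ref{lem:gold}(1). We can therefore define a bounded positive operator $K_\xi$ by
\[
 K_\xi\Omega=0,\qquad (K_\xi\psi)(p)=2\pi\,(\xi(p),\psi(p))\,\xi(p).
\]

\begin{lem}\label{lem:K}
For every $\xi\in\cC\Omega$ the operator $K_\xi$ is approximable.
\end{lem}
\begin{proof}
Let $\xi=c\Omega$ with $c\in\cC$. Since the functions $f$ decrease rapidly, there are $c_N\in\A(-N,N)$ with $\|c-c_N\|=O(N^{-4})$. Fix $a\in\Aloc$. Applying \eqref{eq:L1} to the differences $c_{N+1}^*-c_N^*$ and summing, we see that
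\begin{equation}\label{eq:int}
 \int_\RR\|c(s)^*a\Omega\|\dd s=\int_\RR\|[c(s)^*,a]\Omega\|\dd s<\infty .
\end{equation}

For $z=z^*\in\Aloc$ put $X=czc^*$ and $X_N=c_Nzc_N^*$. The $X_N$ are self-adjoint, lie in $\A(-N,N)$ for large $N$, and satisfy $\|X-X_N\|=O(N^{-4})$. The same summation shows that $\int\|[X(s)-X_N(s),a]\|\dd s\to0$. Because $X(s)\Omega=0$, this gives
\begin{equation}\label{eq:czc}
 \lim_{N\to\infty}Q_{X_N}a\Omega=\int_\RR c(s)\,z(s)\,c(s)^*a\Omega\dd s .
\end{equation}

By irreducibility and the Kaplansky density theorem, there is a sequence of such $z$ with $\|z\|\le1$ which converges strongly to the projection onto $\CC\Omega$. By \eqref{eq:int} and dominated convergence, the right-hand side of \eqref{eq:czc} converges along this sequence to
\[
 \int_\RR(T(s)\xi,a\Omega)\,T(s)\xi\dd s .
\]
The function $(T(s)\xi,a\Omega)=\int_0^\infty\e^{-\ima sp}(\xi(p),(a\Omega)(p))\dd p$ is integrable by \eqref{eq:int}. Fourier inversion therefore identifies the last vector with $K_\xi a\Omega$. Given finitely many $a$, we choose first $z$ and then $N$.
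\end{proof}

\begin{prop}\label{prop:gen}
Every bounded self-adjoint operator $B$ which commutes with $T$ and satisfies $B\Omega=0$ is approximable.
\end{prop}
\begin{proof}
The operators in question form the self-adjoint part of the algebra $\cN$ of decomposable operators on $\Omega^\perp=L^2(\RR_+;\fK)$, extended by zero on $\CC\Omega$. We first show that the complex span of the $K_\xi$ is weakly dense in $\cN$.

Let $\phi=\sum_{j=1}^n(\psi_j,\cdot\,\chi_j)$ be a weakly continuous functional which vanishes on all $K_\xi$, and put $r(p)=\sum_j(\psi_j(p),\cdot\,)\chi_j(p)\in\B(\fK)$. By polarization,
\[
 \int_0^\infty(\xi(p),r(p)\zeta(p))\dd p=0\qquad(\xi,\zeta\in\cC\Omega).
\]
Replacing $\zeta$ by $T(t)\zeta$ for all $t$, we find that the integrand vanishes almost everywhere. Choose a sequence $\xi_k\in\cC\Omega$ which is dense in $\Omega^\perp$. For almost every $p$ the vectors $\xi_k(p)$ are total in $\fK$, so $r(p)=0$ almost everywhere. Hence $\phi(A)=\int\tr(r(p)A(p))\dd p=0$ for all $A\in\cN$, and the Hahn--Banach theorem gives the density.

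Taking real parts, we see that the real span of the $K_\xi$ is weakly dense in the self-adjoint part of $\cN$. Being convex, it is strongly dense there. The claim follows from Lemma \ref{lem:K}.
\end{proof}

\subsection{The Density Theorem}
For a compact group $\cG$ of internal symmetries, let $\cU(\A)^\cG$ and $\cE(\A)^\cG$ denote the sets of elements which commute with $\cG$.

\begin{thm}\label{thm:dense}
For every conformal net $\A$, the set $\bigcup_{t\ge0}T(-t)\,\cE(\A)$ is strongly dense in $\cU(\A)$. More generally, $\bigcup_{t\ge0}T(-t)\,\cE(\A)^\cG$ is strongly dense in $\cU(\A)^\cG$ for every compact group $\cG$ of internal symmetries.
\end{thm}
\begin{proof}
Let $U\in\cU(\A)^\cG$. By the Borel functional calculus, $U=\e^{\ima B}$ with a bounded self-adjoint $B$ which commutes with $T$ and $\cG$ and annihilates $\Omega$. Fix $\eps>0$ and finitely many unit vectors $\xi$. The vectors $\e^{\ima tB}\xi$ and $B\e^{\ima tB}\xi$ with $0\le t\le1$ form a compact set.

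Averaging a local operator against a matrix coefficient of $\cG$ does not change its localization. By the Peter--Weyl theorem, the finite-dimensional $\cG$-invariant subspaces of $D$ thus have a dense union. Choose one of them such that its projection $e$ satisfies $\|(1-e)\psi\|<\eps$ for all $\psi$ in the compact set.

By Proposition \ref{prop:gen} there is an $X=X^*\in\Aloc$ with $\|(Q_X-B)e\|<\eps$. Since $e$ and $B$ commute with $\cG$, this inequality persists when $X$ is replaced by $\int_\cG gXg^*\dd g$. After a translation we may thus assume that $X$ commutes with $\cG$ and lies in $\A(0,\ell)$ for some $\ell$.

The smooth path $\xi(t)=e\,\e^{\ima tB}\xi$ in $e\Hil$ satisfies
\[
 \|\xi'(t)-\ima Q_X\xi(t)\|\le\|\xi'(t)-\ima B\xi(t)\|+\eps\le(2+\|B\|)\eps\qquad(0\le t\le1).
\]
For large $n$ the unitary $S=S_{X/n}$ is defined. As $e\Hil$ is finite-dimensional, Theorem \ref{thm:SX}(3) gives
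\[
 \|S\xi(t)-\xi(t+1/n)\|\le(2+\|B\|)\,\eps/n+O(n^{-2}),
\]
uniformly in $t\in[0,1]$. We sum over $t=0,1/n,\dots,(n-1)/n$, as in the proof of the Lie product formula, and use $\|\xi(0)-\xi\|<\eps$ and $\|\xi(1)-U\xi\|<\eps$. The result is
\[
 \|S^n\xi-U\xi\|\le(4+\|B\|)\,\eps+O(n^{-1}).
\]
Finally, $S^n=T(-n\ell)V_{X/n}^n$, and $V_{X/n}^n\in\cE(\A)^\cG$ by Theorem \ref{thm:SX}.
\end{proof}

\begin{cor}\label{cor:nontriv}
Let $\A$ be a conformal net and $\cG$ a compact group of internal symmetries. Then $\cE(\A)^\cG$ contains non-trivial elements $V$. Their boundary nets $\A_V$ are different from all the nets $\A_{T(t)}$, $t\ge0$. The von Neumann algebra generated by $\cE(\A)$ is the whole commutant of the translations.
\end{cor}
\begin{proof}
Let $v\in\fK$ be a unit vector and $\psi_j=1_{[j,j+1]}v$ for $j=0,1$. If $U=T(t)g$ with $t\in\RR$ and $g$ an internal symmetry, then $|(\psi_0,U\psi_0)|=|(\psi_1,U\psi_1)|$. This is a closed condition on $U$. It fails for $U=f(P)\in\cU(\A)^\cG$, where $f(p)=1$ for $p\le1$ and $f(p)=\e^{2\pi\ima p}$ for $p>1$. By Theorem \ref{thm:dense}, not all elements of $\cE(\A)^\cG$ are trivial.

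The second statement follows from Proposition \ref{prop:LW}. The third holds because the algebra generated by $\cE(\A)$ contains all $T(t)$, hence contains $\cU(\A)$, and $\cU(\A)$ generates the commutant of $T$.
\end{proof}

\begin{rmk}
Theorem \ref{thm:dense} is sharp in two respects. First, the delay is needed. The semigroup $\cE(\A)$ is closed in $\cU(\A)$, and it does not contain $T(-1)$, for otherwise $\A(-1,0)$ would lie in the center of $\A(0,\infty)$.

Secondly, the statement is false for the norm topology. Let $U\in\cU(\A)$ be equal to $-1$ on $\Omega^\perp$, and let $V\in T(-t)\cE(\A)$. Take $a\in\Aloc$ with $\omega(a)=0$ and $\|a\Omega\|=1$, and put $\lambda=(a\Omega,Va\Omega)$ and $\psi_s=a(s)a\Omega$. If $y$ lies in the algebra of a right half-line, then $y(s)\to\omega(y)$ weakly as $s\to\infty$, since every limit point commutes with $\Aloc$. Applying this to $a$, $a^*a$ and $a^*VaV^*$, we get
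\[
 (\Omega,\psi_s)\to0,\qquad\|\psi_s\|\to1,\qquad(\psi_s,V\psi_s)\to\lambda^2 .
\]
Hence $\|V-U\|\ge\max\{|\lambda+1|,|\lambda^2+1|\}\ge2/3$.
\end{rmk}

\section{Boundary Nets Associated with Inner Functions}\label{sec:inner}

\subsection{Abelian Currents and Their Charges}
We recall the current net $\A_F$ of a finite-dimensional Euclidean space $F$, see \cite[Section 3.3]{Bi12}. Its one-particle space is $\fh_F=L^2(\RR_+,\mathrm dp/p;F_\CC)$, up to a normalization of the measure which plays no role here. The translations act by $\e^{\ima tp}$. We write $\sigma=\operatorname{Im}(\cdot,\cdot)$, so that the Weyl operators on the Fock space $\Hil_F$ satisfy
\[
 W(\xi)W(\zeta)=\e^{-\ima\sigma(\xi,\zeta)}W(\xi+\zeta).
\]
The algebra $\A_F(I)$ is generated by the $W(\xi)$ with $\xi$ in $H_F(I)$, the closure of $\{\widehat{f'}:f\in C_c^\infty(I,F)\}$. The real subspace $H_F^+=\bigcup_aH_F(a,\infty)$ is dense in $\fh_F$.

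Let $\cS_F$ be the set of \emph{symmetric inner functions}. These are the boundary values $\varphi$ of bounded analytic $\B(F_\CC)$-valued functions on the upper half-plane such that $\varphi(p)$ is unitary and $\varphi(-p)=\overline{\varphi(p)}$ for almost all $p$. By \cite[Theorem 2.6]{LW11}, multiplication by $\varphi\in\cS_F$ maps each $H_F(a,\infty)$ into itself, and all second quantization unitaries in $\cE(\A_F)$ are of the form $\Gamma(\varphi)$.

\begin{defi}
Let $R$ be an orthogonal map of $F$. A function $\varphi\in\cS_F$ is \emph{H\"older with value $R$} if $\int_0^1\|\varphi(p)-R\|^2\dd p/p<\infty$.
\end{defi}

For scalar $\varphi$ and $R=1$ this is the condition used in \cite{Bi12}.

Fix a real $m\in C_c^\infty(0,\infty)$ with integral $1$, and put $m_q=\hat m\,q$ for $q\in F$. For $q\neq0$ this function is not in $\fh_F$. For $\xi\in H_F(a,\infty)$ we nevertheless define
\[
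 \sigma(m_q,\xi)=-\sigma(\xi,m_q):=\sigma(m_q-\hat h\,q,\ \xi),
\]
where $h\in C_c^\infty(-\infty,a)$ is real with integral $1$. By locality this does not depend on $h$. The representation of charge $q$ is given on $\Hil_F$ by
\[
 \pi_q(\xi)=\e^{2\ima\sigma(m_q,\xi)}W(\xi)\qquad(\xi\in H_F^+).
\]
It is irreducible, because $H_F^+$ is dense. Let $\chi_\eps$ be the indicator function of $(\eps,\infty)$.

\begin{lem}\label{lem:cut}
For $\xi\in H_F^+$ we have $\sigma(m_q,\xi)=\lim_{\eps\to0}\sigma(\chi_\eps m_q,\xi)$.
\end{lem}
\begin{proof}
Take a real $k\in C_c^\infty(-2,-1)$ with integral $1$. For small $\eps$ we may use the function $h$ with $\hat h(p)=\hat k(p/\eps)\hat m(p)$, whose support moves to $-\infty$ as $\eps\to0$. Then $m_q-\hat hq-\chi_\eps m_q=d(\cdot/\eps)\,m_q$, where $d=1_{(0,1]}-\hat k$ belongs to $L^2(\RR_+,\mathrm dp/p)$. The dilates $d(\cdot/\eps)$ tend weakly to zero in this space, and $\hat m$ is bounded.
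\end{proof}

\begin{lem}\label{lem:nec}
Let $\varphi\in\cS_F$ and $q,q'\in F$. Suppose that a non-zero $A\in\B(\Hil_F)$ satisfies $A\pi_q(\xi)=\pi_{q'}(\varphi\xi)A$ for all $\xi\in H_F^+$. Then
\begin{equation}\label{eq:qq}
 \int_0^1\|\varphi(p)q-q'\|^2\,\frac{\mathrm dp}p<\infty .
\end{equation}
In particular, the representations $\pi_q$ are pairwise inequivalent.
\end{lem}
\begin{proof}
We have $AW(\xi)=\e^{2\ima\lambda(\xi)}W(\varphi\xi)A$ with the real linear functional
\[
 \lambda(\xi)=\sigma(m_{q'},\varphi\xi)-\sigma(m_q,\xi).
\]
If $\lambda$ were unbounded, there would be $\xi_n\to0$ with $\lambda(\xi_n)=\pi/2$, and strong continuity of $W$ would give $A=-A$. So $\lambda=\sigma(\zeta,\cdot)$ for some $\zeta\in\fh_F$.

Put $w=\varphi^*m_{q'}-m_q-\zeta$, and take $\xi=\widehat{f'}=-\ima p\hat f$ with $f\in C_c^\infty(\RR,F)$. By Lemma \ref{lem:cut} we get $\operatorname{Re}\int_0^\infty(w(p),\hat f(p))\dd p=0$. The extension of $w$ to $\RR$ by $w(-p)=\overline{w(p)}$ is thus a tempered distribution with vanishing Fourier transform. So $w=0$, which means that $\hat m\,(\varphi^*q'-q)\in\fh_F$. Since $\hat m(0)=1$ and $\varphi(p)$ is unitary, \eqref{eq:qq} follows. The last statement is the case $\varphi=1$.
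\end{proof}

\subsection{Extension to Lattice Nets}
Let $L$ be a positive definite even lattice and $F=L\otimes_\ZZ\RR$. The lattice net $\A_L\supset\A_F$ is generated by the loops in the torus $F/L$, see \cite{DX06} and \cite[Section 3.4]{Bi12}. Here $W(\widehat{f'})$ represents the loop $f$. For $\alpha\in L$, let $U_\alpha$ represent the loop $x\mapsto\alpha\int_{-\infty}^xm$, with $U_0=1$. We need the following properties of the construction.
\begin{itemize}
\item The Hilbert space is $\Hil_L=\bigoplus_{\alpha\in L}U_\alpha\Hil_F$. Each summand is invariant under the translations and the Weyl operators.
\item $U_\alpha U_\beta=c(\alpha,\beta)U_{\alpha+\beta}$ with phases $c(\alpha,\beta)$.
\item $U_\alpha W(\xi)U_\alpha^*=\e^{-2\ima\sigma(m_\alpha,\xi)}W(\xi)$ for $\xi\in H_F^+$. Thus $U_\alpha\Hil_F$ carries the representation $\pi_\alpha$.
\item $\A_L(0,\infty)$ is generated by the $U_\alpha$ and the $W(\xi)$ with $\xi\in H_F(0,\infty)$.
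\end{itemize}

\begin{prop}\label{prop:lat}
Let $\varphi\in\cS_F$ be H\"older with value $1$, and put $\xi_\alpha=(\varphi-1)m_\alpha$. Then $\xi_\alpha\in H_F(0,\infty)$, and the formula
\begin{equation}\label{eq:Vt}
 \tilde V\,U_\alpha\psi=U_\alpha\,\e^{\ima\sigma(m_\alpha,\xi_\alpha)}\,W(\xi_\alpha)\,\Gamma(\varphi)\psi\qquad(\alpha\in L,\ \psi\in\Hil_F)
\end{equation}
defines an element $\tilde V\in\cE(\A_L)$ which restricts to $\Gamma(\varphi)$ on $\Hil_F$.
\end{prop}
\begin{proof}
The H\"older condition says that $\xi_\alpha\in\fh_F$. Take a real $k\in C_c^\infty(0,1)$ with integral $1$. Then $(1-\hat k(\cdot/\eps))m_\alpha$ lies in $H_F(0,\infty)$, and hence so does $(1-\hat k(\cdot/\eps))\xi_\alpha$. By dominated convergence the latter tends to $\xi_\alpha$ as $\eps\to0$, so $\xi_\alpha\in H_F(0,\infty)$.

We have $m_\alpha+\xi_\alpha=\varphi m_\alpha$, and $\varphi(p)$ is unitary. This yields the identities
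\begin{align}
 \sigma(m_\alpha,\varphi\xi)+\sigma(\xi_\alpha,\varphi\xi)&=\sigma(m_\alpha,\xi)\qquad(\xi\in H_F^+),\label{eq:id1}\\
 \sigma(m_\alpha,\xi_\beta)+\sigma(\xi_\alpha,m_\beta)+\sigma(\xi_\alpha,\xi_\beta)&=0 .\label{eq:id2}
\end{align}
Indeed, they hold when all integrals are restricted to $p>\eps$, and Lemma \ref{lem:cut} allows us to let $\eps\to0$. Define
\[
 \tilde U_\alpha=\e^{\ima\sigma(\xi_\alpha,m_\alpha)}W(\xi_\alpha)U_\alpha\in\A_L(0,\infty).
\]
Then \eqref{eq:Vt} reads $\tilde VU_\alpha\psi=\tilde U_\alpha\Gamma(\varphi)\psi$. By \eqref{eq:id1},
\[
 \tilde U_\alpha W(\varphi\xi)\tilde U_\alpha^*=\e^{-2\ima\sigma(m_\alpha,\xi)}W(\varphi\xi).
\]
Moreover, $\tilde U_\alpha\tilde U_\beta=\e^{\ima\theta}W(\xi_{\alpha+\beta})U_\alpha U_\beta$ with
\[
 \theta=\sigma(\xi_\alpha,m_\alpha)+\sigma(\xi_\beta,m_\beta)-2\sigma(m_\alpha,\xi_\beta)-\sigma(\xi_\alpha,\xi_\beta).
\]
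By \eqref{eq:id2} we have $\theta=\sigma(\xi_{\alpha+\beta},m_{\alpha+\beta})$, so $\tilde U_\alpha\tilde U_\beta=c(\alpha,\beta)\tilde U_{\alpha+\beta}$.

The operators $\tilde U_\alpha$ and $W(\varphi\xi)$ thus obey the same relations as $U_\alpha$ and $W(\xi)$. Evaluating on the vectors $U_\beta\psi$, we find that the unitary $\tilde V$ satisfies
\[
 \tilde VU_\alpha\tilde V^*=\tilde U_\alpha,\qquad\tilde VW(\xi)\tilde V^*=W(\varphi\xi)\qquad(\xi\in H_F^+).
\]
Hence $\tilde V\A_L(0,\infty)\tilde V^*\subset\A_L(0,\infty)$.

It remains to show that $\tilde V$ commutes with $T$. Both $\tilde VT(t)$ and $T(t)\tilde V$ preserve $U_\alpha\Hil_F$ and carry $W(\xi)$ to $W(\e^{\ima tp}\varphi\xi)$. By irreducibility, $\tilde V^*T(t)\tilde V$ and $T(t)$ differ on this subspace by a phase. This phase is a continuous character $\e^{\ima\lambda t}$. So $P$ is unitarily equivalent to $P+\lambda$ on $U_\alpha\Hil_F$, and since $P$ is bounded below, $\lambda=0$.
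\end{proof}

\subsection{Intermediate Nets}
Let $E\subset F$ be a subspace, and let $\cB$ be a conformal subnet of $\A_L$ which contains $\A_E$. Under the Weyl operators of $E$, the space $\Hil_L$ is a direct sum of representations $\pi_q$, $q\in E$. The same is then true for the vacuum Hilbert space of $\cB$:
\[
 \Hil_\cB=\bigoplus_{q\in\Sigma}\Hil_E\otimes\cK_q,\qquad\cK_q\ne0 .
\]
We call $\Sigma\subset E$ the set of \emph{charges} of $\cB$. For $\varphi\in\cS_E$, an \emph{extension} of $\Gamma(\varphi)$ to $\cB$ is an element of $\cE(\cB)$ which restricts to $\Gamma(\varphi)$ on $\Hil_E$.

\begin{thm}\label{thm:inter}
Let $\A_E\subset\cB\subset\A_L$ be as above, and let $\varphi\in\cS_E$.
\begin{enumerate}
\item If $\varphi$ is H\"older with value $R$, and $\Gamma(R)$ is the restriction of an internal symmetry of $\cB$, then $\Gamma(\varphi)$ has an extension to $\cB$. This applies in particular to $R=1$.
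\item Suppose that the charges generate a lattice $\Lambda$ of full rank in $E$. If $\Gamma(\varphi)$ has an extension $V$ to $\cB$, then $\varphi$ is H\"older with some value $R\in\Aut\Lambda$. Moreover, $V$ maps $\Hil_E\otimes\cK_q$ onto $\Hil_E\otimes\cK_{Rq}$ by a tensor product of two unitaries.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Passing to $R^{-1}\varphi$, we may assume that $R=1$. Extend $\varphi$ by the identity on $E^\perp$, and let $\tilde V\in\cE(\A_L)$ be given by Proposition \ref{prop:lat}. Identify each $U_\alpha\Hil_F$ with $\Hil_E\otimes\Hil_{E^\perp}$, and let $q$ be the projection of $\alpha$ to $E$. On this summand $W(\xi)$ acts as $\pi_q(\xi)\otimes1$ for $\xi\in H_E^+$. By \eqref{eq:Vt}, $\tilde V$ acts on it as $v_q\otimes1$, with a unitary $v_q$ that depends only on $q$.

The $\pi_q$ are irreducible and pairwise inequivalent, so $\tilde V$ lies in the von Neumann algebra generated by the $W(\xi)$, $\xi\in H_E^+$. These operators commute with the projection onto $\Hil_\cB$, and hence so does $\tilde V$. By \cite[Section 4.4]{Bi12}, an element of $\cE(\A_L)$ with this property restricts to an element of $\cE(\cB)$.

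(2) For $\xi\in H_E(a,\infty)$, the operators $VW(\xi)V^*$ and $W(\varphi\xi)$ lie in $\cB(a,\infty)$ and agree on $\Omega$. They are therefore equal. Given $q\in\Sigma$, choose $q'\in\Sigma$ such that the block of $V$ from $\Hil_E\otimes\cK_q$ to $\Hil_E\otimes\cK_{q'}$ is non-zero. A matrix element of this block with respect to $\cK_q$ and $\cK_{q'}$ satisfies the hypothesis of Lemma \ref{lem:nec}, so \eqref{eq:qq} holds.

The pairs $(q,q')\in E\oplus E$ which satisfy \eqref{eq:qq} form a linear subspace. On it we have $\|q\|=\|q'\|$, because $\varphi(p)$ is unitary and $\int_0^1\mathrm dp/p=\infty$. As $\Sigma$ spans $E$, this subspace is the graph of an orthogonal map $R$. Thus $\varphi$ is H\"older with value $R$, and $R\Sigma\subset\Sigma$. It follows that $R\Lambda\subset\Lambda$, and equality holds because $R$ preserves volumes.

We have shown that $V$ maps $\Hil_E\otimes\cK_q$ into $\Hil_E\otimes\cK_{Rq}$. It is onto, since $V$ is unitary and $R$ is injective. Finally, $H_E^+$ and $\varphi H_E^+$ are both dense in $\fh_E$, so this map carries $\B(\Hil_E)\otimes1$ onto $\B(\Hil_E)\otimes1$. It is therefore a tensor product.
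\end{proof}

Every automorphism of $L$ lifts to an internal symmetry of $\A_L$, see \cite[Section 4]{DX06} and \cite[Section 4.6]{Bi12}. The case $E=F$ and $\cB=\A_L$ thus gives the following.

\begin{cor}\label{cor:lat}
Let $L$ be an even lattice and $\varphi\in\cS_F$. Then $\Gamma(\varphi)$ extends to an element of $\cE(\A_L)$ if and only if $\varphi$ is H\"older with some value $R\in\Aut L$.
\end{cor}

\begin{example}
The functions admitted in \cite{Bi12} are those for which $R^{-1}\varphi$ is scalar on each irreducible component of $L$. Corollary \ref{cor:lat} also admits, for instance, all finite products of factors $1-e+\frac{\ima\kappa-p}{\ima\kappa+p}\,e$, where $\kappa>0$ and $e$ is any orthogonal projection of $F$. On the other hand, the functions $\e^{-\ima t/p}$ with $t>0$, which are discussed at the end of \cite{Bi12}, have no extension to any lattice net.
\end{example}

\subsection{Loop Group Models at Arbitrary Level}
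Let $G$ be a compact, connected, simply connected, simple Lie group, and let $\A_{G,k}$ be its loop group net at level $k\ge1$. The loops in a maximal torus with winding number zero generate a subnet $\A_E$, where $E$ is the Lie algebra of the torus.

\begin{cor}\label{cor:loop}
Let $G$ and $k$ be arbitrary and $\varphi\in\cS_E$. Then $\Gamma(\varphi)$ extends to an element of $\cE(\A_{G,k})$ if and only if $\varphi$ is H\"older with value an automorphism of the root system of $G$.
\end{cor}
\begin{proof}
The group $G$ is a subgroup of Dynkin index one in a simply laced group $\hat G$. If $G$ is not itself simply laced, one uses
\[
 \mathsf{Spin}(2n+1)\subset\mathsf{Spin}(2n+2),\quad\mathsf{Sp}(n)\subset\mathsf{SU}(2n),\quad F_4\subset E_6,\quad G_2\subset\mathsf{Spin}(8).
\]
Choose a maximal torus of $\hat G$ containing that of $G$. By \cite[Section 3.5]{Bi12}, $\A_{\hat G,1}$ is the net of the root lattice $\hat Q$ of $\hat G$. The diagonal action of the loop group on $k$ copies then gives
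\[
 \A_E\subset\A_{G,k}\subset\A_{\hat G,1}^{\otimes k}=\A_L,\qquad L=\hat Q^{\oplus k},
\]
so Theorem \ref{thm:inter} applies. Every automorphism of the root system comes from an automorphism of $G$, and hence from an internal symmetry of $\A_{G,k}$. This proves that the condition is sufficient.

Conversely, let $V$ be an extension. Up to a common rescaling, the charges are the weights $\mu$ of $G$ in the vacuum module, and they generate the root lattice $Q$. So $\varphi$ is H\"older with some value $R\in\Aut Q$. We claim that $R$ also preserves the lattice $Q_{\mathrm{long}}$ generated by the long roots, which we normalize to have square length $2$.

By the coset construction, the universal cover of the M\"obius group acts on $\Hil_E\otimes\cK_\mu$ by a tensor product of positive energy representations. The lowest eigenvalue of the conformal Hamiltonian on $\cK_\mu$ is $n-|\mu|^2/2k$, where $n$ is the least energy at which the weight $\mu$ occurs. By \cite[Proposition 11.4(a)]{Ka90}, this number is zero precisely when the corresponding affine weight lies in the Weyl orbit of the highest weight, that is, when $\mu\in kQ_{\mathrm{long}}$. It is zero also precisely when the translations on $\cK_\mu$ have an eigenvector, since they have none in a non-trivial irreducible positive energy representation.

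By Theorem \ref{thm:inter}(2), $V$ induces a unitary $\cK_\mu\to\cK_{R\mu}$. As $V$ commutes with $T$, this unitary intertwines the translations up to phases. Hence $R$ preserves $kQ_{\mathrm{long}}$, which proves the claim. The roots are the shortest non-zero vectors of $Q$ together with those of $Q_{\mathrm{long}}$, so $R$ is an automorphism of the root system.
\end{proof}

\section{Conclusions and Outlook}
Non-trivial boundary nets exist for every conformal net, and they can be chosen invariant under any compact group of internal symmetries. Up to a delay, their reflections approximate every unitary which conserves the energy and fixes the vacuum. For lattice nets and loop group nets we have in addition found all second quantization unitaries of the Abelian currents which extend.

Theorem \ref{thm:dense} describes a closure. It does not parametrize $\cE(\A)$ itself in the way inner functions parametrize the semigroup of a standard pair, and it gives no bound on the delay needed for a given accuracy.

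The elements $V_{\lambda X}$ depend continuously on $\lambda$, but they are not constructed as a one-parameter semigroup. We do not know whether every conformal net has one-parameter semigroups other than those of trivial elements; see \cite{Re15} for a discussion of this problem. It would also be interesting to know whether the $V_X$ lead to wedge-local deformations in two dimensions like those of \cite{Ta12,BT13}.

\end{document}
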